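\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathbf{1}}


\begin{document}

\title{\Large{A short route from $U$-bounds to Isoperimetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract}:
{\em We give a short elementary proof of the theorem of Inglis, Kontis and Zegarli\'nski that a $U$-bound implies a tight $L_1\Phi$-entropy inequality. The argument also yields the equivalence with isoperimetry.}
}

\tableofcontents

\section{Introduction}

Hebisch and Zegarli\'nski \cite{HZ} showed that many coercive inequalities for a probability measure $d\mu=e^{-U}d\lambda/Z$ follow from a single weighted estimate, called a $U$-bound. The $L_1$ theory is due to Inglis, Kontis and Zegarli\'nski \cite{IKZ}. Their main theorem \cite[Theorem 2.7]{IKZ} starts from the bound
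\[
\mu\left(|f|\left(|U|^\beta+|\nabla U|\right)\right)\le A\mu|\nabla f|+B\mu|f|,\qquad \beta\in(0,1],
\]
together with Sobolev and local Poincar\'e inequalities for $\lambda$. Its conclusion is the $L_1\Phi$-entropy inequality
\[
\Ent_\mu^\Phi(|f|):=\mu\Phi(|f|)-\Phi(\mu|f|)\le c\,\mu|\nabla f|,\qquad \Phi(x)=x\left(\log(1+x)\right)^\beta .
\]
This inequality is in turn equivalent to an isoperimetric one \cite[Theorem 4.5]{IKZ}; see also \cite{K}.

The proof in \cite{IKZ} first establishes a defective inequality, and then removes the defect in three steps. A generalised Rothaus lemma from \cite{LZ} is applied to $|f+t|^{1/2}$, the entropy of the resulting function is controlled by a comparison lemma based on \cite{FRZ}, and a Cheeger inequality absorbs what is left. More recently Qiu \cite{Q} reached the defective inequality for other subelliptic measures, by slicing a super-Poincar\'e inequality, and relied on \cite{IKZ} for the remaining steps.

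Our starting point is to uncouple the function inside the logarithm from the one outside it. We prove that
\[
\mu\left(|f-\mu f|\left(1+\log_+^\beta h\right)\right)\le C\mu|\nabla f|
\]
for \emph{every} probability density $h$. As $h$ is never differentiated, this takes one application of H\"older's inequality, followed by the Cheeger inequality. For $h=f/\mu f$ the left-hand side dominates $\Ent^\Phi_\mu(f)$ by a pointwise estimate. Thus the Rothaus lemma, the square root substitution and the comparison lemma all disappear, and no outside result replaces them.

Several ingredients have a history. The last display is a dual form of an Orlicz--Sobolev inequality, and the link between such inequalities and isoperimetry is classical; see \cite{BH,BZ,M}. Splitting $U$ off the logarithm goes back to Rosen \cite{R} and is used in \cite{HZ,IKZ}. Pointwise estimates serve to tighten other functional inequalities in \cite{BCR,BK}. For the Cheeger inequality we keep the short argument of \cite{HZ,IKZ}. What we add is the way these ideas are combined, through Lemmas \ref{holder} and \ref{pointwise}.

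Section \ref{sec2} is the complete proof of the main theorem. The rest of the paper recovers \cite[Theorem 4.5]{IKZ}. Section \ref{sec3} treats isoperimetry, and Section \ref{sec4} treats $LS_q$, $IFI_2$ and the return to $U$-bounds. That converse is proved in \cite{IKZ} by an argument restricted to $\beta\geq\frac12$, and we obtain it for all $\beta\in(0,1)$. At $\beta=1$ the converse needs an extra hypothesis, as an example in the Appendix shows. We do not revisit the applications to H-type groups and Gibbs measures.

\section{$L_1\Phi$-entropy inequalities from $U$-bounds}\label{sec2}

Let $\lambda$ be Lebesgue measure on $\R^N$, let $d$ be a metric, and write $B_r=\{x:d(x,0)\le r\}$. Let $|\nabla f|=(\sum_i(X_if)^2)^{1/2}$ for a finite family of vector fields $X_i$. We use only two properties of this gradient: for constants $k$ and functions $g\geq0$,
\begin{equation}\label{rules}
\big|\nabla|f-k|\big|\le|\nabla f|,\qquad |\nabla(ge^{-U})|\le\left(|\nabla g|+g|\nabla U|\right)e^{-U}.
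\end{equation}
Test functions $f,g$ are locally Lipschitz and integrable. A \emph{density} is a measurable $h\ge0$ with $\mu h=1$.

Fix $\beta\in(0,1]$, and let $d\mu=e^{-U}d\lambda/Z$ be a probability measure with $U$ locally Lipschitz and bounded below. The hypotheses of \cite[Theorem 2.7]{IKZ} are the Sobolev inequality, for some $\varepsilon>0$,
\begin{equation}\label{sob}
\|f\|_{L_{1+\varepsilon}(\lambda)}\le a\int|\nabla f|\,d\lambda+b\int|f|\,d\lambda,
\end{equation}
the $U$-bound
\begin{equation}\label{ub}
\mu\left(|f|\left(|U|^\beta+|\nabla U|\right)\right)\le A\mu|\nabla f|+B\mu|f|,
\end{equation}
and the existence, for each $L\geq 0$, of $r$ and $P_r$ such that
\begin{equation}\label{ball}
\{|U|^\beta\le L\}\subset B_r,\qquad \int_{B_r}|f-f_{B_r}|\,d\lambda\le P_r\int_{B_r}|\nabla f|\,d\lambda .
\end{equation}
Here $f_{B_r}$ is the $\lambda$-average of $f$ over $B_r$. As in \cite{IKZ}, where this is used tacitly in the proof of Theorem 2.6, $U$ is understood to be bounded on balls. This is automatic when balls are bounded subsets of $\R^N$.

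Adding a constant to $U$, or increasing $B$, preserves the hypotheses up to a change of constants. In this section we therefore take $Z=1$ and $B>0$.

Write $\log_+^\beta x=(\max(\log x,0))^\beta$. Since $u\mapsto u^\beta$ is subadditive and $\log_+^\beta u\le u$, we have
\begin{equation}\label{log}
\log_+^\beta(xy)\le\log_+^\beta x+\delta^{-\beta}\log_+^\beta(y^\delta)\le\log_+^\beta x+\delta^{-1}y^\delta
\qquad(x,y\ge0,\ 0<\delta\le1).
\end{equation}

\begin{lemma}\label{holder}
Under \eqref{sob} and \eqref{ub} there is a constant $C_0$ such that, for all $g\ge0$ and all densities $h$,
\[
\mu\left(g\log_+^\beta h\right)\le C_0\left(\mu|\nabla g|+\mu g\right).
\]
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/(1+\varepsilon)$. Apply \eqref{log} to $h=e^U\cdot he^{-U}$, then H\"older's inequality with $\int he^{-U}d\lambda=1$, and then \eqref{sob}:
\begin{align*}
\mu\left(g\log_+^\beta h\right)
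&\le\mu\left(g|U|^\beta\right)+\delta^{-1}\int ge^{-U}\left(he^{-U}\right)^\delta d\lambda\\
&\le\mu\left(g|U|^\beta\right)+\delta^{-1}\left\|ge^{-U}\right\|_{L_{1+\varepsilon}(\lambda)}\\
&\le\mu\left(g|U|^\beta\right)+\delta^{-1}\big(a\mu|\nabla g|+a\mu(g|\nabla U|)+b\mu g\big).
\end{align*}
The two terms containing $U$ are bounded by \eqref{ub}.
\end{proof}

From now on $\ell(x)=(\log(1+x))^\beta$ and $\Phi(x)=x\ell(x)$.

\begin{lemma}\label{pointwise}
For any probability measure $\mu$ and any $f\ge0$ with $m=\mu f\in(0,\infty)$,
\[
\Ent_\mu^\Phi(f)\le\mu\left(|f-m|\left(1+\log_+^\beta\frac fm\right)\right).
\]
\end{lemma}

\begin{proof}
The entropy is the integral of $f(\ell(f)-\ell(m))$, which is non-positive where $f\le m$. Where $f>m$,
\[
f\big(\ell(f)-\ell(m)\big)=m\big(\ell(f)-\ell(m)\big)+(f-m)\big(\ell(f)-\ell(m)\big).
\]
The first term is at most $f-m$, because $\log(1+x)\ge\frac{x}{1+x}$ gives $x\ell'(x)\le\beta(\frac x{1+x})^\beta\le1$. In the second, subadditivity gives $\ell(f)-\ell(m)\le(\log\frac{1+f}{1+m})^\beta\le(\log\frac fm)^\beta$.
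\end{proof}

The next lemma and its proof come from \cite{HZ} and \cite[Theorem 2.6]{IKZ}.

\begin{lemma}\label{cheeger}
Under \eqref{ub} and \eqref{ball} there is a constant $c_0$ with $\mu|f-\mu f|\le c_0\mu|\nabla f|$.
\end{lemma}

\begin{proof}
Take $L=2B$ in \eqref{ball}. Let $\omega$ be the oscillation of $U$ on $B_r$, and let $g=|f-f_{B_r}|$. Since $1\le\Ind_{B_r}+|U|^\beta/(2B)$,
\[
\mu g\le e^\omega P_r\,\mu|\nabla f|+\frac A{2B}\mu|\nabla f|+\frac12\mu g .
\]
Absorb the last term and use $\mu|f-\mu f|\le2\mu g$.
\end{proof}

The main theorem follows at once.

\begin{theorem}\label{main}
Assume \eqref{sob}, \eqref{ub} and \eqref{ball}. Then there is a constant $c$ such that
\begin{equation}\label{dual}
\mu\left(|f-\mu f|\left(1+\log_+^\beta h\right)\right)\le c\,\mu|\nabla f|
\end{equation}
for all $f\geq 0$ and all densities $h$. Consequently, for all $f$,
\[
\Ent_\mu^\Phi(|f|)\le c\,\mu|\nabla f| .
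\]
\end{theorem}

\begin{proof}
Lemma \ref{holder} with $g=|f-\mu f|$, followed by Lemma \ref{cheeger}, gives \eqref{dual} with $c=C_0+(1+C_0)c_0$. Apply \eqref{dual} to $|f|$ with $h=|f|/\mu|f|$, and use Lemma \ref{pointwise}. The case $\mu|f|=0$ is trivial.
\end{proof}

\section{Isoperimetric inequalities}\label{sec3}

Let now $\mu$ be a non-atomic Borel probability measure on $(\R^N,d)$. As in \cite[Section 3]{IKZ}, the gradient and the surface measure are given by
\[
|\nabla f|(x)=\limsup_{d(x,y)\downarrow0}\frac{|f(x)-f(y)|}{d(x,y)},\qquad
\mu^+(S)=\liminf_{\eta\downarrow0}\frac{\mu(\{d(\cdot,S)<\eta\}\setminus S)}{\eta}.
\]
This gradient obeys \eqref{rules}, so Section \ref{sec2} applies to it.

We need two standard facts \cite[Lemmas 3.2 and 3.5]{BH}. The first is the coarea inequality for locally Lipschitz $f$,
\begin{equation}\label{coarea}
\int_\R\mu^+(\{f>s\})\,ds\le\mu|\nabla f| .
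\end{equation}
The second is that, if $\mu^+(S)<\infty$, there are Lipschitz functions $0\le f_j\le1$ with $f_j\to\Ind_S$ $\mu$-a.e.\ and $\limsup_j\mu|\nabla f_j|\le\mu^+(S)$.

Put $q=1/\beta$. For $q>1$ and $\frac1p+\frac1q=1$, let $\nu_p$ be the probability measure on $\R$ with density $\varphi_p\propto e^{-|x|^p}$ and distribution function $F_p$. Set $\U_q=\varphi_p\circ F_p^{-1}$. This function is symmetric about $\frac12$, and up to constants depending on $q$ (see \cite{BZ}),
\begin{equation}\label{profile}
\U_q(t)=\U_q(1-t)\asymp t\left(\log\tfrac1t\right)^\beta,\qquad 0\le t\le\tfrac12 .
\end{equation}
For $q=1$ we take \eqref{profile}, with equality, as the definition.

\begin{theorem}\label{equiv}
Up to the values of the constants, each of the following is equivalent to \eqref{dual}.
\begin{itemize}
\item[{\rm(i)}] $\Ent_\mu^\Phi(|f|)\le c\,\mu|\nabla f|$ for all $f$.
\item[{\rm(ii)}] $\mu\big(f\log_+^\beta\frac f{\mu f}\big)\le K\mu|\nabla f|+K'\mu f$ and $\mu|f-\mu f|\le c_0\mu|\nabla f|$ for all $f\ge0$.
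\item[{\rm(iii)}] $\U_q(\mu(S))\le\tilde c\,\mu^+(S)$ for all Borel sets $S$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $S$, let $E$ be whichever of $S$ and $S^c$ has the smaller measure. Put $t=\mu(E)\le\frac12$; the case $t=0$ is trivial throughout.

\smallskip
\eqref{dual} $\Rightarrow$ (i). This is Lemma \ref{pointwise}.

\smallskip
(i) $\Rightarrow$ (iii). We argue as in \cite[Theorem 3.1]{IKZ}. Suppose $\mu^+(S)<\infty$, and test (i) on $f_j/t$ or $(1-f_j)/t$, whichever tends to $\Ind_E/t$. In the limit,
\[
t\big(\ell(1/t)-\ell(1)\big)\le c\,\mu^+(S).
\]
As $1/t\ge2$, the left-hand side is at least $(1-\ell(1)/\ell(2))\,t(\log\frac1t)^\beta$.

\smallskip
(iii) $\Rightarrow$ \eqref{dual}. Let $w=1+\log_+^\beta h$. By \eqref{log} with $\delta=1$ we have $w\le1+(\log\frac1t)^\beta+th$, and also $\mu w\le2$. Since $|\Ind_S-\mu(S)|\le\Ind_E+t$,
\[
\mu\big(|\Ind_S-\mu(S)|\,w\big)\le t\left(4+\left(\log\tfrac1t\right)^\beta\right)\le C\mu^+(S).
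\]
Now write $f-\mu f=\int_0^\infty(\Ind_{\{f>s\}}-\mu(f>s))\,ds$ and use \eqref{coarea}.

\smallskip
\eqref{dual} $\Rightarrow$ (ii). The choice $h=1$ gives the second inequality. From $f\le|f-\mu f|+\mu f$ and $\log_+^\beta h\le h$ we get, for every density $h$,
\begin{equation}\label{uncentred}
\mu\left(f\log_+^\beta h\right)\le c\,\mu|\nabla f|+\mu f .
\end{equation}
The choice $h=f/\mu f$ gives the first inequality.

\smallskip
(ii) $\Rightarrow$ \eqref{dual}. Let $g=|f-\mu f|$, and suppose $\mu g>0$. By \eqref{log} with $\delta=1$,
\[
g\log_+^\beta h\le g\log_+^\beta\frac g{\mu g}+h\,\mu g.
\]
Integrate, and apply the first inequality of (ii) to $g$ and the second to $f$.
\end{proof}

\section{Consequences of $L_1\Phi$-entropy inequalities}\label{sec4}

The setting is that of Section \ref{sec3}. The remaining implications all come from one rearrangement on the line, a standard device for which we refer to \cite{BM}. We include the proof because our metric is arbitrary.

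\begin{lemma}\label{rearr}
Assume {\rm(iii)} with $q>1$. Let $f$ be locally Lipschitz, not necessarily integrable, with $\mu|\nabla f|<\infty$. Let $\phi(f)$ be the conditional expectation of $|\nabla f|$ given $f$. Then there is a locally absolutely continuous $k:\R\to\R$ whose law under $\nu_p$ is the law of $f$ under $\mu$, and which satisfies $0\le k'\le\tilde c\,\phi(k)$ a.e.
\end{lemma}

\begin{proof}
The non-decreasing function $k(x)=\inf\{s:\mu(f\le s)\ge F_p(x)\}$ has the required law. Suppose $k(x)<u<v<k(y)$. For $s\in[u,v]$ we have $F_p(x)\le\mu(f\le s)\le F_p(y)$, so (iii) gives $\tilde c\,\mu^+(\{f>s\})\ge\min_{[x,y]}\varphi_p$. Applying \eqref{coarea} to $\min(\max(f,u),v)$, we find
\[
(v-u)\min_{[x,y]}\varphi_p\le\tilde c\,\mu\left(|\nabla f|\Ind_{\{u\le f\le v\}}\right)
=\tilde c\,\nu_p\left(\phi(k)\Ind_{\{u\le k\le v\}}\right)\le\tilde c\int_x^y\phi(k)\,d\nu_p .
\]
Let $u\downarrow k(x)$ and $v\uparrow k(y)$. Since $\varphi_p$ is positive and continuous and $\phi(k)\in L_1(\nu_p)$, the function $k$ is locally absolutely continuous. Dividing by $y-x$ and letting $y\downarrow x$ bounds $k'$.
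\end{proof}

We quote two inequalities on the line, from \cite{BL} and \cite{B} respectively:
\begin{align}
\nu_p\left(|k|^q\log\frac{|k|^q}{\nu_p|k|^q}\right)&\le C_q\,\nu_p|k'|^q&&(p\ge2),\label{line1}\\
\U_2(\nu_2k)&\le\nu_2\sqrt{\U_2(k)^2+k'^2}&&(0\le k\le1).\label{line2}
\end{align}
By truncation and mollification they hold for locally absolutely continuous $k$. They give the following known implications; compare \cite{BZ,BM}.

\begin{theorem}\label{cons}
If $q\in(1,2]$, then {\rm(i)--(iii)} imply
\begin{align*}
\mu\left(|f|^q\log\frac{|f|^q}{\mu|f|^q}\right)&\le C'\mu|\nabla f|^q,\tag{$LS_q$}\\
\U_2(\mu f)&\le\mu\sqrt{\U_2(f)^2+C''|\nabla f|^2}\qquad(0\le f\le1).\tag{$IFI_2$}
\end{align*}
\end{theorem}

\begin{proof}
We may assume $\mu|\nabla f|<\infty$. Lemma \ref{rearr} and the conditional Jensen inequality give $\nu_p|k'|^q\le\tilde c^{\,q}\mu|\nabla f|^q$, so \eqref{line1} yields $LS_q$.

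By \eqref{profile}, statement (iii) also holds with $\U_2$ in place of $\U_q$. Apply Lemma \ref{rearr} with $p=2$, then \eqref{line2}, and then the conditional Jensen inequality for the convex functions $v\mapsto\sqrt{u^2+v^2}$. This yields $IFI_2$.
\end{proof}

The return to $U$-bounds is one more choice of $h$.

\begin{theorem}\label{converse}
Let $d\mu=e^{-U}d\lambda/Z$, where $U$ is locally Lipschitz, bounded below, and satisfies
\begin{equation}\label{growth}
|\nabla U|\le a_0|U|^\beta+b_0 .
\end{equation}
If $\beta=1$, assume also that $\mu e^{sU}<\infty$ for some $s>0$. Then {\rm(i)--(iii)} imply \eqref{ub}.
\end{theorem}

\begin{proof}
After a shift, $U\ge0$. If $\beta<1$, then $(1+U)^{1/p}$ has bounded gradient by \eqref{growth}. By Lemma \ref{rearr} it has the law of a Lipschitz function $k$ under $\nu_p$. Hence $\mu e^{sU}\le\nu_pe^{s|k|^p}<\infty$ for small $s>0$.

In all cases, therefore, $M=\mu e^{sU}$ is finite for some $s>0$. The density $h=e^{sU}/M$ satisfies $(sU)^\beta\le\log_+^\beta h+(\log M)^\beta$. So \eqref{uncentred} gives
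\[
s^\beta\mu\left(|f|U^\beta\right)\le c\,\mu|\nabla f|+\left(1+(\log M)^\beta\right)\mu|f|,
\]
and \eqref{growth} handles the term $|\nabla U|$.
\end{proof}

Theorems \ref{main}, \ref{equiv}, \ref{cons} and \ref{converse} together give \cite[Theorem 4.5]{IKZ}, with the converse corrected at $\beta=1$.

\begin{theorem}\label{summary}
For $q=1/\beta\ge1$, statements {\rm(i)--(iii)} are equivalent. For $q\in(1,2]$ they imply $LS_q$ and $IFI_2$.

Suppose further that $\mu$ is as in Section \ref{sec2}, and that \eqref{sob} and \eqref{ball} hold. Then the $U$-bound \eqref{ub} implies {\rm(i)--(iii)}. Under \eqref{growth} it is equivalent to them, provided that for $\beta=1$ one has $\mu e^{sU}<\infty$ for some $s>0$.
\end{theorem}

\section{Appendix}

We show that the extra hypothesis at $\beta=1$ is necessary for \eqref{ub}, and that it does not follow from the other assumptions. Nothing above depends on this section.

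\paragraph{Necessity.} A related estimate appears in the Appendix of \cite{IKZ}. Assume \eqref{ub} with $\beta=1$ and $A,B>0$. Taking $f=1$ shows that $\mu|\nabla U|<\infty$. For $f=e^{\min(U,j)/A}$ the gradient terms then cancel, leaving $\mu(f|U|)\le B\mu f$. So at least half of the integral $\mu f$ comes from the set $\{|U|\le2B\}$, and $\mu f\le2e^{2B/A}$. Letting $j\to\infty$ gives $\mu e^{U/A}<\infty$.

\paragraph{An example.} On $\R^2$ write $r=|z|$, and let $D$ be the Euclidean gradient. Put
\[
V=\cosh2r,\qquad W=\cosh r,\qquad U=V+W,\qquad d\lambda=e^Vdz .
\]
A radial diffeomorphism turns $\lambda$ into Lebesgue measure. We have $d\mu\propto e^{-W}dz$, so $\mu e^{sU}=\infty$ for every $s>0$. Hence \eqref{ub} fails for $\beta=1$.

With $R=z_1\partial_2-z_2\partial_1$ and $\psi=V'(r)/r$, define
\[
X_1=\partial_1-z_2\psi R,\qquad X_2=\partial_2+z_1\psi R,\qquad X_3=(1+r^2)\psi R .
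\]
These fields are smooth and divergence free for $\lambda$, as required in \cite{IKZ}. They satisfy $|Df|\le2|\nabla f|$, with $|Df|=|\nabla f|$ for radial $f$. Since $z_1X_1+z_2X_2=r\partial_r$, the associated distance has $d(z,0)=r$. Thus \eqref{ball} follows from the Poincar\'e inequality in Euclidean discs. Also $|\nabla U|\le2U$, which is \eqref{growth}.

It remains to check \eqref{sob} and (i). By radial cut-offs it is enough to integrate by parts for compactly supported $f\ge0$. Integration along rays gives $\int fV'd\lambda\le\int|Df|\,d\lambda$. The Euclidean Sobolev inequality then yields \eqref{sob}:
\[
\|f\|_{L_2(\lambda)}\le\|fe^V\|_{L_2(dz)}\le\int\left(|Df|+fV'\right)d\lambda\le4\int|\nabla f|\,d\lambda .
\]
Integration by parts against the field $z/(1+r)$ gives
\[
\mu\left(f\,\frac{r\sinh r}{1+r}\right)\le\mu|Df|+2\mu f .
\]
As $W+|DW|=e^r$, this implies \eqref{ub} with $\beta=1$ for the potential $W$ and the gradient $D$. Theorem \ref{main}, applied to $(dz,D,W)$, gives $\Ent_\mu^\Phi(|f|)\le c\mu|Df|\le2c\mu|\nabla f|$, which is (i).

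So the converse statements in \cite[Theorems 4.4 and 4.5]{IKZ} fail at $\beta=1$ without an additional assumption.

\end{document}
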